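# Beyond the elliptic law: the worst-case response of May's model and sharp norm bounds for functions of a random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic law and its outlier decide whether May's model ecosystem is stable. They do not say how large a perturbation can become before it decays. We determine this for every mean interaction strength and every reciprocal correlation $-1<\Gamma<1$, assuming only four moments of the entries. At distance $\varepsilon$ from the bulk instability, the largest amplification is asymptotic to $(1-\Gamma)/\sqrt{2\varepsilon}$. It is of order $1/\varepsilon$ where the outlier meets the bulk, and it stays bounded at the outlier instability. We also derive a universal law for the large singular values of the propagator, and the asymptotically optimal constant by which the norm of a function of an elliptic matrix can exceed its maximum near the ellipse. The main tool is a change of basis that reduces the elliptic problem to the circular one.

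## I. Introduction

### A. What does the elliptic law leave undecided?

Baron's lecture notes [1] derive the elliptic law and apply it to May's model $\dot{\mathbf y}=(J-1)\mathbf y$. We use the same ensemble, written as

$$J=\sigma X+\mu\,uu^T,\qquad u=N^{-1/2}(1,\dots,1)^T,\qquad \sigma>0,\quad \mu\in\mathbb R. \tag{1}$$

Here $X_{ii}=0$, and the pairs $\sqrt N(X_{ij},X_{ji})$ with $i<j$ are independent copies of a fixed real pair. Its components have mean zero, unit variance, correlation $\Gamma\in(-1,1)$ and finite fourth moments.

For $R\ge1$, let $E_R$ be the filled ellipse bounded by $\{w+\Gamma/w:|w|=R\}$. The eigenvalues of $X$ fill $E_1$, and the largest real part of an eigenvalue of $J$ tends to [1–3]

$$\lambda_*=\begin{cases}\lambda\equiv(1+\Gamma)\sigma,&\mu\le\sigma,\\ \mu+\Gamma\sigma^2/\mu,&\mu>\sigma.\end{cases}\tag{2}$$

The stability criterion is $\lambda_*<1$. This fixes only an exponential rate. Since $J$ is not normal, the worst-case response $\|e^{t(J-1)}\|$, where $\|\cdot\|$ is the operator norm, may be large in a stable system.

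### B. What is proved here?

Throughout, limits $N\to\infty$ are in probability and are taken first. Constants $C$ and $O(\cdot)$ may depend on $\Gamma$ and $\mu/\sigma$.

**Theorem 1 (worst-case response).** *The limit $\mathcal A(t)=\lim_N\|e^{tJ}\|$ exists and is non-random. As $t\to\infty$,*

$$\boxed{\;e^{-\lambda_*t}\mathcal A(t)\sim\begin{cases}(1-\Gamma)\sqrt{e\lambda t},&\mu<\sigma,\\[2pt] \frac2\pi(1-\Gamma)^2\sigma t,&\mu=\sigma,\\[2pt] (\mu^2-\Gamma\sigma^2)/(\mu^2-\sigma^2),&\mu>\sigma.\end{cases}\;}\tag{3}$$

*If $\lambda_*=1-\varepsilon<1$, then $\sup_{t\ge0}\|e^{t(J-1)}\|$ converges to a number $\mathcal A_{\max}$. As $\varepsilon\to0$ with $\Gamma$ and $\mu/\sigma$ fixed, $\mathcal A_{\max}$ stays bounded if $\mu>\sigma$, while*

$$\mathcal A_{\max}\sim\frac{1-\Gamma}{\sqrt{2\varepsilon}}\quad(\mu<\sigma),\qquad \mathcal A_{\max}\sim\frac{2(1-\Gamma)^2}{\pi e(1+\Gamma)\,\varepsilon}\quad(\mu=\sigma).\tag{4}$$

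The next result counts the strongly amplified directions. Put $g(t)=(1-\Gamma)^2\lambda t\,e^{2\lambda t}$.

**Theorem 2 (law of the large singular values).** *The empirical distribution of the squared singular values of $e^{tJ}$, divided by $g(t)$, has a limit $\rho_t$. For each integer $p\ge1$, as $t\to\infty$,*

$$\int y^p\rho_t(dy)\sim\frac1{\sqrt{4\pi}\,(\lambda t)^{3/2}}\;\frac{p^{p-3/2}}{p!}.\tag{5}$$

*There is a probability measure $\nu$ on $[0,e]$ with $\int y^{p-1}\nu(dy)=p^{p-3/2}/p!$, and for $0<y_0<e$,*

$$\rho_t([y_0,\infty))\sim\frac1{\sqrt{4\pi}\,(\lambda t)^{3/2}}\int_{y_0}^e\frac{\nu(dy)}{y}.\tag{6}$$

Finally, we treat all polynomials at once. Write $\|f\|_R=\max_{E_R}|f|$, and let $K_N(R)=\sup_f\|f(X)\|/\|f\|_R$, where $f$ runs over non-zero polynomials.

**Theorem 3 (the elliptic law in operator norm).** *For $R>1$, $K_N(R)$ has a non-random limit $K(R)$, and*

$$K(R)=\sqrt{\frac{1-\Gamma^2}{R^2-1}}+O(1)\qquad(R\to1).\tag{7}$$

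*For $\Gamma=0$ one has $K(R)\le R/\sqrt{R^2-1}$ for every $R>1$, with equality when $R^2=1+1/k$ for an integer $k\ge1$. In this case the Crouzeix ratio $\sup_f\|f(X)\|/\max_{\mathcal W}|f|$, where $\mathcal W$ is the numerical range of $X$, tends to $\sqrt2$.*

### C. What was known before?

Most exact results concern the response *averaged over initial conditions*. It was computed by Mehlig and Chalker [4], treated rigorously for elliptic-type matrices by Erdős, Krüger and Renfrew [5], and extended to networks by Tarnowski, Neri and Vivo [6]. This average is the case $p=1$ of Eq. (5). It gives only $\mathcal A(t)\gtrsim t^{-1/4}e^{\lambda t}$, which is too small by a factor $t^{3/4}$ when $\mu<\sigma$. Feng [7] has recently studied the related covariance spectra near instability.

For the worst case, Caravelli and Staniczenko [8] evaluated general upper and lower bounds numerically. The numerical range, found for Gaussian elliptic matrices by Byun and Park [9], bounds $\mathcal A(t)$ at $\mu=0$ with the larger exponential rate $\sigma\sqrt{2(1+\Gamma)}$. When $\Gamma=\mu=0$, the upper bound in Eq. (3) follows by the triangle inequality from the norms of powers found by Oravecz and Larsen [10]. We know of no earlier determination of Eqs. (3) and (4).

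The work closest to Theorem 3 is by Chen, Greenbaum and Trogdon [11], on complex Ginibre matrices. Their resolvent argument gives a constant of order $(R-1)^{-3/2}$, and they bound the limiting Crouzeix ratio by $2$. The bound $2$ is now known for every matrix (see [12]). The lower bound $\sqrt2$ comes from $f(z)=z$ and is contained in [13]. What is new in this special case is the matching upper bound.

## II. The limit $N\to\infty$ and the elliptic operator

### A. Fock space

We recall some standard free probability [14]. Let $\mathcal F=\bigoplus_{n\ge0}(\mathbb C^2)^{\otimes n}$, let $\Omega$ be its unit vector of degree zero, and let $\Pi$ be the projection onto $\Omega$. The creation operators $\ell(h)\eta=h\otimes\eta$ obey $\ell(h)^*\ell(h')=\langle h,h'\rangle$.

Write $\ell_i=\ell(e_i)$. The operators $S_i=\ell_i+\ell_i^*$ are free semicircular variables. The vector $\Omega$ is cyclic for the algebra they generate, on which $\tau(\cdot)=\langle\Omega,\cdot\,\Omega\rangle$ is a faithful trace.

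Set $\gamma_\pm=\sqrt{(1\pm\Gamma)/2}$ and $h=(\gamma_+,i\gamma_-)$. The *elliptic operator* is

$$x=\gamma_+S_1+i\gamma_-S_2=L+M,\qquad L=\ell(h),\quad M=\ell(\bar h)^*,\quad ML=\Gamma.$$

For $\Gamma=0$ it is unitarily equivalent to the *circular operator* $c=\ell_1+\ell_2^*$. The trace of a word in $c$ and $c^*$ counts the non-crossing pairings that join each $c$ to a $c^*$. In particular [10],

$$\mathrm{FC}_p(k)\equiv\tau\big((c^kc^{*k})^p\big)=\frac1{kp+1}\binom{(k+1)p}{p},\qquad \|c^k\|^2=\frac{(k+1)^{k+1}}{k^k}.\tag{8}$$

Thus $ek\le\|c^k\|^2\le e(k+1)$, and $\mathrm{FC}_p(k)\sim(kp)^{p-1}/p!$ as $k\to\infty$.

### B. Convergence of norms and universality

The following lemma assembles known results.

> **Lemma 1: Passing to the limit.** For every non-commutative polynomial $P$,
> $$\|P(X,X^T,uu^T)\|\to\|P(x,x^*,\Pi)\|,\qquad N^{-1}\mathrm{Tr}\,P(X,X^T,uu^T)\to\tau(P(x,x^*,0)).$$

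*Proof.* Write $X=\gamma_+H_1+i\gamma_-H_2$ with $H_1,H_2$ Hermitian. The real pair $\sqrt N\big((H_1)_{ij},i(H_2)_{ij}\big)$ is centred, with identity covariance. Approximate it in $L^2$ by a bounded function of itself with the same mean and covariance. By the Bai–Yin theorem [15, Chapter 5], a Wigner matrix with entry variance $v^2/N$ and finite fourth moment has norm tending to $2v$. The change in each $H_i$ is therefore arbitrarily small in norm, and we may assume that the pair is bounded.

*Moments.* Let $Q$ be a word of length $n$ in $X$ and $X^T$. The mean of $u^TQu$ is $N^{-1-n/2}$ times a sum of bounded weights over walks of length $n$. A contributing walk uses each of its edges at least twice, so it visits at most $n/2+1$ vertices. Equality forces a closed double traversal of a tree. These walks correspond to non-crossing pairings, with weight $\Gamma$ for a pair of equal letters and $1$ otherwise, and so give $\tau(Q(x,x^*))$.

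In the variance the two walks must share an edge. They then visit at most $n+1$ vertices, and the variance is $O(1/N)$. The same count applies to $N^{-1}\mathrm{Tr}\,Q$. Terms containing $uu^T$ have bounded rank and norm, so the second assertion follows.

*Norms without $u$.* Independent centred Gaussian Hermitian matrices satisfy $\|Q(H_1,H_2)\|\to\|Q(S_1,S_2)\|$ for all polynomials $Q$, provided that $\|\mathbb EH_i^2-1\|\to0$ and the covariance matrix of the entries has norm $o(\log^{-3}N)$ [16, Theorem 2.10]. This covers Gaussian entries. Consequently, for fixed Hermitian matrices $B_i$, the spectrum of $B_0\otimes1+B_1\otimes H_1+B_2\otimes H_2$ approaches that of the same expression in $S_1,S_2$.

For bounded entries, this expression is a constant plus a sum of independent centred matrices of norm $O(N^{-1/2})$. By [17, Theorem 2.6], its spectrum lies within Hausdorff distance $O(N^{-1/6}\log^{2/3}N)$ of the Gaussian one, with probability tending to one. The linearisation argument of [18] turns these spectral inclusions, for all $B_i$, into $\limsup\|Q(H_1,H_2)\|\le\|Q(S_1,S_2)\|$. The moments supply the reverse inequality.

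*Including $u$.* Pass to a subsequence along which all these limits hold almost surely, and take an ultraproduct of the spaces $\mathbb C^N$. The subspace generated from $u$ by $X$ and $X^T$ is reducing. By the limit of $u^TQu$, it is a copy of $(\mathcal F,x,\Pi)$. On its complement $uu^T$ vanishes, so $P$ has norm at most $\|P(x,x^*,0)\|$ there.

It remains to see that $\|P(x,x^*,0)\|\le\|P(x,x^*,\Pi)\|$. Let $S'$ be the version of $S_1$ that acts on the right end of a tensor. It commutes with $x$ and $x^*$. By the Riemann–Lebesgue lemma, $e^{i\theta S'}\Pi e^{-i\theta S'}\to0$ strongly as $\theta\to\infty$. Conjugating $P(x,x^*,\Pi)$ by these unitaries gives the inequality. ∎

Truncating the exponential series now shows that

$$\mathcal A(t)=\|e^{t(\sigma x+\mu\Pi)}\|,$$

with convergence uniform on bounded time intervals. It also shows that $\rho_t$ is the distribution of $e^{t\sigma x}e^{t\sigma x^*}/g(t)$ under $\tau$.

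### C. The resolvent

Let $z=w+\Gamma/w$ with $|w|>1$. Because $ML=\Gamma$, we have $z-x=w(1-M/w)(1-L/w)$. Hence the spectrum of $x$ lies in $E_1$, and

$$G(z)\equiv(z-x)^{-1}=\sum_{j,k\ge0}w^{-j-k-1}L^jM^k.\tag{9}$$

For entire $f$, Cauchy's formula gives

$$f(x)=\sum_{j,k\ge0}f_{j+k}L^jM^k,\qquad\text{where}\quad \sum_{n\in\mathbb Z}f_nw^n=f(w+\Gamma/w)(1-\Gamma w^{-2}).\tag{10}$$

We will repeatedly use one elementary fact. The Hankel matrix $(\psi_{j+k})_{j,k\ge0}$ is a corner of the operator of multiplication by $\sum_{n\in\mathbb Z}\psi_ne^{in\theta}$. Its norm is therefore at most the maximum modulus of that function.

## III. From the ellipse to the circle

### A. A sharp bound for the circular operator

For a Laurent series $\psi=\sum_n\psi_nw^n$, write $\psi_+=\sum_{n\ge0}\psi_nw^n$. We split vectors according to their first tensor factor, in the spirit of Fock-space proofs of the strong Haagerup inequality [19]. A geometric weighting makes the constant sharp.

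> **Lemma 2: Functions of the circular operator.** If $\psi$ is holomorphic near the circle $|w|=R>1$, then
> $$\|\psi_+(c)\|\le\frac{R}{\sqrt{R^2-1}}\max_{|w|=R}|\psi(w)|.$$

*Proof.* Since $\ell_2^*\ell_1=0$, we have $c^n=\sum_{j+k=n}\ell_1^j\ell_2^{*k}$. For unit vectors $\eta,\eta'$, put $\alpha_k=R^{-k}\ell_2^{*k}\eta$ and $\beta_j=R^{-j}\ell_1^{*j}\eta'$. Then

$$\langle\eta',\psi_+(c)\eta\rangle=\sum_{j,k}R^{j+k}\psi_{j+k}\langle\beta_j,\alpha_k\rangle.$$

The orthogonal projections $P_0=\Pi$, $P_1=\ell_1\ell_1^*$ and $P_2=\ell_2\ell_2^*$ sum to one. Set $a_i^2=\sum_k\|P_i\alpha_k\|^2$ and $b_i^2=\sum_j\|P_i\beta_j\|^2$. Applying the Hankel bound on each of the three ranges gives

$$|\langle\eta',\psi_+(c)\eta\rangle|\le(a_0b_0+a_1b_1+a_2b_2)\max_{|w|=R}|\psi|.$$

Now $\|P_2\alpha_k\|=R\|\alpha_{k+1}\|$, so $a_2^2=R^2(a_0^2+a_1^2+a_2^2-1)$. With $\delta=1-R^{-2}$, this identity and its counterpart for $\beta$ read

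$$a_0^2+a_1^2+\delta a_2^2=1,\qquad b_0^2+\delta b_1^2+b_2^2=1.$$

By the Cauchy–Schwarz inequality,

$$\sqrt\delta\,(a_0b_0+a_1b_1+a_2b_2)\le a_0b_0+a_1(\sqrt\delta\, b_1)+(\sqrt\delta\, a_2)b_2\le1.\qquad∎$$

### B. A change of basis

Put $s=\sqrt{1-\Gamma^2}$. With an entire function $f$ we associate

$$\varphi(w)=f(w+\Gamma/w)\,\frac{1-\Gamma w^{-2}}{1-\Gamma w^2}=\sum_{n\in\mathbb Z}\varphi_nw^n,\tag{11}$$

expanded near the unit circle. On that circle the fraction has modulus one.

> **Lemma 3: Reduction to the circular operator.** There are unitaries $V,W$ on $\mathcal F$, depending only on $\Gamma$, such that for every entire $f$,
> $$\|V^*f(x)W-s\,\varphi_+(c)\|\le C\|f\|_1,\qquad V^*f(x)\Omega=\sum_{n\ge0}f_n\,e_1^{\otimes n}.$$

*Proof.* Define $h_\perp=(\bar h-\Gamma h)/s$ and $\bar h_\perp=(h-\Gamma\bar h)/s$. Then $(h,h_\perp)$ and $(\bar h,\bar h_\perp)$ are orthonormal bases of $\mathbb C^2$, with

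$$\langle h,\bar h\rangle=\Gamma,\qquad\langle h,\bar h_\perp\rangle=\langle h_\perp,\bar h\rangle=s,\qquad\langle h_\perp,\bar h_\perp\rangle=-\Gamma.$$

Set $V\Omega=W\Omega=\Omega$, and define recursively

$$\begin{aligned}V(e_1\otimes\eta)&=h\otimes V\eta,& V(e_2\otimes\eta)&=h_\perp\otimes W\eta,\\ W(e_2\otimes\eta)&=\bar h\otimes W\eta,& W(e_1\otimes\eta)&=\bar h_\perp\otimes V\eta.\end{aligned}$$

By induction, both maps are unitary in each degree. They satisfy $L=V\ell_1V^*$ and $M=W\ell_2^*W^*$. Equation (10) then gives the formula for $V^*f(x)\Omega$.

Let $Z=V^*W$. The inner products above give

$$\ell_1^*Z\ell_1=\ell_2^*Z\ell_2=s,\qquad\ell_1^*Z\ell_2=\Gamma Z,\qquad\ell_2^*Z\ell_1=-\Gamma Z^*.$$

Since $Z$ and $Z^*$ fix $\Omega$, these blocks combine into

$$Z-\Gamma\ell_1Z\ell_2^*=s+D,\qquad D=(1-s)\Pi-\Gamma\ell_2Z^*\ell_1^*.\tag{12}$$

Note that $\|D\|\le1$ and $D=(1-P_1)D(1-P_2)$.

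By Eq. (10), $V^*f(x)W=\sum_{j,k}f_{j+k}\ell_1^jZ\ell_2^{*k}$. Insert $f_n=\varphi_n-\Gamma\varphi_{n-2}$. In the second resulting sum, shift both indices by one in the terms with $j,k\ge1$. Equation (12) yields the exact identity

$$V^*f(x)W=s\,\varphi_+(c)+\sum_{j,k\ge0}\varphi_{j+k}\,\ell_1^jD\ell_2^{*k}-\Gamma\sum_{j\ge0}\varphi_{j-2}\,\ell_1^jZ-\Gamma\sum_{k\ge1}\varphi_{k-2}\,Z\ell_2^{*k}.$$

The partial isometries $\ell_1^j(1-P_1)$, $j\ge0$, have orthogonal ranges, and so do the $\ell_2^k(1-P_2)$. The double sum therefore has norm at most $\|(\varphi_{j+k})\|\,\|D\|\le\|f\|_1$.

For the last two sums, take $r=(1+|\Gamma|)/2$. On $|w|=r$ we have $w+\Gamma/w\in E_1$, so Cauchy's estimate gives $|\varphi_{-n}|\le Cr^n\|f\|_1$ for $n\ge1$. Removing negative powers from $\varphi$ thus leaves a function bounded by $C\|f\|_1$ on the unit circle. Von Neumann's inequality for the contractions $\ell_1$ and $\ell_2^*$ bounds both sums by $C\|f\|_1$. ∎

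### C. The elliptic law in operator norm

We now prove Theorem 3. Define $K(R)=\sup_f\|f(x)\|/\|f\|_R$.

*Convergence.* Fix $1<R'<R$. By Lemma 1, the smallest singular value of $z-X$ tends to that of $z-x$. Both are 1-Lipschitz in $z$, so the convergence is uniform on compact sets. By Eq. (9), with probability tending to one, the eigenvalues of $X$ lie inside $E_{R'}$ and its resolvent is bounded on $\partial E_{R'}$. On this event $\|f(X)\|\le C_{R'}\|f\|_{R'}$ for all polynomials $f$, and the same bound holds for $x$.

By Montel's theorem, the polynomials with $\|f\|_R\le1$ form a totally bounded set for $\|\cdot\|_{R'}$. Applying Lemma 1 to a finite net gives $K_N(R)\to K(R)$.

*Upper bound.* Fix $R_0>1$ with $|\Gamma|R_0^2<1$. On $|w|=R\le R_0$, the fraction in Eq. (11) has modulus $1+O(R-1)$. Lemmas 2 and 3 give, for every entire $f$,

$$\boxed{\;\|f(x)\|\le\left(\sqrt{\frac{1-\Gamma^2}{R^2-1}}+C\right)\|f\|_R,\qquad1<R\le R_0.\;}\tag{13}$$

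*Lower bound.* Let $U_k$ be the rescaled Chebyshev polynomial defined by

$$U_k(w+\Gamma/w)(1-\Gamma w^{-2})=w^k-\Gamma^{k+1}w^{-k-2}.$$

For $f=U_k-\Gamma U_{k+2}$ we find $\varphi(w)=w^k+O(|\Gamma|^k)$, uniformly on $1\le|w|\le R_0$. Apply Lemma 2 at radius $R_0$ to the error term. Lemma 3 and Eq. (8) then give $\|f(x)\|\ge s\sqrt{ek}-C$.

Choose $k=\lfloor1/(R^2-1)\rfloor$. Then $R^k\le\sqrt e$, so $\|f\|_R\le\sqrt e+O(1/k)$. Dividing, we obtain $K(R)\ge s/\sqrt{R^2-1}-C$, which completes Eq. (7).

*The case $\Gamma=0$.* The bound for all $R$ is Lemma 2. By Eq. (8), $f(z)=z^k$ attains it when $R^2=1+1/k$.

By Lemma 1, the largest eigenvalue of the Hermitian part of $e^{i\theta}X$ tends to $\sqrt2$, uniformly in $\theta$. For any small $\delta>0$, the numerical range therefore lies between the discs of radii $\sqrt2\pm\delta$ with probability tending to one. The Crouzeix ratio then lies between $\|X\|/(\sqrt2+\delta)$ and $K_N(\sqrt2-\delta)$. Since $\|X\|\to2$, letting $N\to\infty$ and then $\delta\to0$ gives $\sqrt2$. ∎

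This argument uses only the convergence of norms of polynomials. By [18], it applies equally to the complex Ginibre matrices of [11].

## IV. Transient amplification in May's model

Until Section IV D we set $\sigma=1$, so that $\lambda=1+\Gamma$. The general case follows by replacing $t$ with $\sigma t$ and $\mu$ with $\mu/\sigma$. We take $t$ large and write $n_0=\lfloor(1-\Gamma)t\rfloor$.

### A. An upper bound for the bulk

Use Eq. (13) with $f(z)=e^{tz}$ and $R=1+1/(2n_0)$. Then

$$\|f\|_R=e^{t(R+\Gamma/R)}=e^{\lambda t+1/2+O(1/t)},\qquad \frac{s^2}{R^2-1}\sim s^2n_0\sim(1-\Gamma)^2\lambda t.$$

Hence

$$\|e^{tx}\|^2\le e\,g(t)\,\big(1+O(t^{-1/2})\big).\tag{14}$$

### B. The law of the large singular values

For $f(z)=e^{tz}$, write $\varphi(e^{i\theta})=e^{\lambda t}e^{in_0\theta}q(\theta)$, where

$$q(\theta)=\frac{1-\Gamma e^{-2i\theta}}{1-\Gamma e^{2i\theta}}\exp\Big[\lambda t(\cos\theta-1)+i(1-\Gamma)t\sin\theta-in_0\theta\Big]=\sum_nq_ne^{in\theta}.$$

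On $[-\pi,\pi]$, for some $\kappa>0$,

$$|q|=e^{-\lambda t(1-\cos\theta)}\le e^{-\kappa t\theta^2},\qquad|q'|\le C(1+t|\theta|)|q|,\qquad|q''|\le C(t+t^2\theta^2)|q|.\tag{15}$$

Thus $\int|q|\le Ct^{-1/2}$ and $\int|q''|\le Ct^{1/2}$, which give

$$|q_n|\le\frac{Ct^{-1/2}}{1+n^2/t},\qquad\sum_n|q_n|\le C.\tag{16}$$

Let $m=\lfloor t^{3/4}\rfloor$, and define

$$F=e^{t(x-\lambda)},\qquad Y=\sum_{|n|\le m}q_n\,c^{n_0+n}.$$

By Eqs. (8) and (16), $\|Y\|=O(\sqrt t)$. The terms of $e^{-\lambda t}\varphi_+(c)$ omitted from $Y$ have total norm at most $C\sum_{|n|>m}|q_n|\sqrt{t+|n|}=O(t^{1/4})$. Lemma 3 therefore gives

$$\|V^*FW-sY\|=O(t^{1/4}).\tag{17}$$

*Moments of $Y$.* For fixed $p\ge1$,

$$\tau\big((YY^*)^p\big)=\sum_{|j_i|,|k_i|\le m}\;\prod_{i=1}^pq_{j_i}\bar q_{k_i}\;\tau\big(c^{n_0+j_1}c^{*(n_0+k_1)}\cdots c^{n_0+j_p}c^{*(n_0+k_p)}\big).$$

The trace vanishes unless $\sum j_i=\sum k_i$. For the remaining words we compare with Fuss–Catalan numbers, in the manner of [20].

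Draw $c$ as an up-step and $c^*$ as a down-step, and read the word cyclically. Every valley is within $2pm$ of height zero, and every peak is within $2pm$ of height $n_0$. Inserting $cc^*$ at a peak raises it by one, and inserting $c^*c$ at a valley lowers it by one. Neither insertion can reduce the number of pairings, because the two new letters can be paired with each other.

The trace therefore lies between $\mathrm{FC}_p(n_0-4pm)$ and $\mathrm{FC}_p(n_0+4pm)$. It equals $(1+o(1))(pn_0)^{p-1}/p!$, uniformly over the words.

By Eq. (16), the sum of $\prod|q_{j_i}q_{k_i}|$ subject to $\sum j_i=\sum k_i$ is $O(t^{-1/2})$. The part with some index exceeding $m$ in modulus is $O(t^{-3/4})$. The signed sum over all such indices is

$$\int_{-\pi}^\pi|q|^{2p}\frac{d\theta}{2\pi}\sim(4\pi p\lambda t)^{-1/2}.$$

The errors are thus of smaller order than the signed sum, and

$$\tau\big((YY^*)^p\big)\sim\frac{(pn_0)^{p-1}}{p!\,\sqrt{4\pi p\lambda t}}.\tag{18}$$

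*Moments of $F$.* Since $\tau$ is a trace, $\tau((FF^*)^p)=\langle F\Omega,(FF^*)^{p-1}F\Omega\rangle$, and likewise for $Y$. We compare the operators and the vectors separately.

Equation (17) gives $V^*FF^*V=s^2YY^*+O(t^{3/4})$ in norm. By Lemma 3, the coefficient of $e_1^{\otimes(n_0+n)}$ in $V^*F\Omega$ is $q_n-\Gamma q_{n-2}$. Parseval's identity and Eq. (15) give $\sum_n|q_n-q_{n-2}|^2=O(t^{-3/2})$, and Eq. (16) gives $\sum_{|n|>m}|q_n|^2=O(t^{-5/4})$. Therefore

$$\|V^*F\Omega-(1-\Gamma)Y\Omega\|=o(t^{-1/4}),\qquad\|Y\Omega\|=O(t^{-1/4}).$$

It follows that

$$\tau\big((FF^*)^p\big)=(1-\Gamma)^2s^{2p-2}\,\tau\big((YY^*)^p\big)+o(t^{p-3/2}).$$

Insert Eq. (18), use $s^2n_0\sim(1-\Gamma)^2\lambda t$, and divide by $[(1-\Gamma)^2\lambda t]^p$. The result is Eq. (5).

*The limiting measure.* The measures $\sqrt{4\pi}(\lambda t)^{3/2}\,y\,\rho_t(dy)$ have uniformly bounded support by Eq. (14), and convergent moments by Eq. (5). They converge weakly to a probability measure $\nu$ with the stated moments. By Stirling's formula, the top of its support is $e$.

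In the same way, the distributions of $c^kc^{*k}/k$, weighted by $ky$, converge to the law of a bounded variable $\zeta$ with $\mathbb E\zeta^{p-1}=p^{p-1}/p!$. These numbers are familiar from free multiplicative limit theorems [21]. Comparing moments, $\nu$ is the law of $\zeta e^{-\xi^2/2}$, where $\xi$ is an independent standard Gaussian. Hence $\nu$ has no atom in $(0,e]$, and Eq. (6) follows. This proves Theorem 2. ∎

*The norm.* The ratio of the moments of $\rho_t$ of orders $p+1$ and $p$ is at most $\|e^{tx}\|^2/g(t)$. By Eq. (5) this ratio tends to $(1+1/p)^{p-3/2}$. Letting $p\to\infty$ and comparing with Eq. (14), we arrive at

$$\boxed{\;\|e^{tx}\|\sim(1-\Gamma)\sqrt{e\lambda t}\;e^{\lambda t}.\;}\tag{19}$$

### C. The mean interaction and the outlier

By Eq. (9), $\langle\Omega,G\Omega\rangle=1/w$. For $|w|>\max(1,|\mu|)$, the Sherman–Morrison formula gives

$$(z-x-\mu\Pi)^{-1}-G=\frac{\mu w}{w-\mu}\,G\Pi G=\frac{\mu}{w-\mu}\sum_{j,k\ge0}w^{-j-k-1}L^j\Pi M^k.$$

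Let $\Phi(w)=e^{t(w+\Gamma/w)}(1-\Gamma w^{-2})$. Integrating over a large circle,

$$e^{t(x+\mu\Pi)}-e^{tx}=\sum_{j,k\ge0}\chi_{j+k}L^j\Pi M^k,\qquad\chi_n=\oint\frac{\mu\,\Phi(w)}{w-\mu}\,\frac{dw}{2\pi i\,w^{n+1}}.\tag{20}$$

The vectors $L^j\Omega$ are orthonormal, and so are the vectors $M^{*k}\Omega$. The norm of this correction is therefore exactly that of the Hankel matrix $\mathcal H=(\chi_{j+k})$. There are four cases.

**(i) $|\mu|<1$.** Shrink the contour to the unit circle, where $|\Phi|\le2e^{\lambda t}$. The Hankel bound gives $\|\mathcal H\|=O(e^{\lambda t})$.

**(ii) $|\mu|>1$.** Shrinking the contour picks up the residue $\Phi(\mu)\mu^{-n}$. The matrix $(\mu^{-j-k})$ has rank one and norm $1/(1-\mu^{-2})$, so

$$\|\mathcal H\|=\frac{\mu^2-\Gamma}{\mu^2-1}\,e^{t(\mu+\Gamma/\mu)}+O(e^{\lambda t}).$$

For $\mu<-1$ the first exponent is negative. For $\mu>1$ it dominates, because $\mu+\Gamma/\mu-\lambda=(\mu-1)(1-\Gamma/\mu)>0$.

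**(iii) $\mu=-1$.** Replacing $\Phi(w)$ by $\Phi(w)-\Phi(-1)$ removes the pole and does not change $\chi_n$ for $n\ge0$. The quotient $[\Phi(w)-\Phi(-1)]/(w+1)$ is $O(e^{\lambda t})$ on the right half of the unit circle. It is $O(t)$ on the left half, where $|\Phi'|\le Ct$. Again $\|\mathcal H\|=O(e^{\lambda t})$.

**(iv) $\mu=1$.** Write

$$\frac{\Phi(w)}{w-1}=\Phi(1)\frac{w^{n_0}}{w-1}+\frac{\Phi(w)-\Phi(1)w^{n_0}}{w-1}.$$

We have $\Phi(e^{i\theta})e^{-in_0\theta}=e^{\lambda t}(1-\Gamma e^{2i\theta})q(\theta)$, and $|q'|\le C\sqrt t$ by Eq. (15). The second term is therefore regular at $w=1$ and is $O(\sqrt t\,e^{\lambda t})$ on the unit circle.

The first term contributes $\Phi(1)=(1-\Gamma)e^{\lambda t}$ times the matrix $(\mathbf 1_{j+k<n_0})$. Up to the order of its columns, this is the $n_0\times n_0$ triangular matrix of ones, whose norm is $1/\big(2\sin\frac{\pi}{4n_0+2}\big)=2n_0/\pi+O(1)$. Thus

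$$\|\mathcal H\|=\frac2\pi(1-\Gamma)^2\,t\,e^{\lambda t}+O(\sqrt t\,e^{\lambda t}).$$

Comparing with Eq. (19), the correction in Eq. (20) is negligible for $\mu<1$ and dominant for $\mu\ge1$. Restoring $\sigma$ proves Eq. (3).

### D. Peak amplification near the stability threshold

Suppose that $\lambda_*=1-\varepsilon<1$. By Eq. (3), there is a time $T$ with $e^{-T}\mathcal A(T)<1/2$. With probability tending to one, $\|e^{T(J-1)}\|<1$. Submultiplicativity then confines the supremum over $t\ge0$ to $[0,T]$, both for the matrix and for its limit. Convergence is uniform on this interval, so

$$\sup_{t\ge0}\|e^{t(J-1)}\|\to\mathcal A_{\max}=\sup_{t\ge0}e^{-\varepsilon t}\,b(\sigma t).$$

Here $b(\sigma t)=e^{-\lambda_*t}\mathcal A(t)$ defines a continuous function $b$ that depends only on $\Gamma$ and $\mu/\sigma$.

For $\mu>\sigma$, Eq. (3) shows that $b$ is bounded. Otherwise $b$ diverges, and bounded time intervals are irrelevant as $\varepsilon\to0$. We may then insert Eq. (3) and use

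$$\sup_t\sqrt{et}\,e^{-\varepsilon t}=\frac1{\sqrt{2\varepsilon}},\qquad\sup_t t\,e^{-\varepsilon t}=\frac1{e\varepsilon}.$$

Since $\lambda\to1$ and $\sigma\to1/(1+\Gamma)$, we obtain Eq. (4). This proves Theorem 1. ∎

### E. Interpretation and scope

The eigenvalue criterion shows that negative $\Gamma$, as in predator–prey interactions, is stabilising [1]. Equation (4) adds a qualification. At the same small distance from the bulk instability, a more negative $\Gamma$ gives a *larger* worst-case excursion, by a factor approaching two relative to $\Gamma=0$.

This amplification is missed by averaging over initial conditions. By Eq. (6), at the peak time $t\approx1/(2\varepsilon)$ only a fraction of order $\varepsilon^{3/2}$ of the singular directions is amplified by a factor of order $\varepsilon^{-1/2}$.

Our asymptotics take $N\to\infty$ first and keep $\Gamma$ fixed in $(-1,1)$. They make no claim about margins $\varepsilon$ that shrink with $N$, or about the crossover to normal matrices as $|\Gamma|\to1$.
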